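\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{flushleft}
{\bf\Large Scattering in weighted space for nonlinear Schr\"odinger equations without gauge-invariance: a short proof by complex time}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kawamoto, Masaki and Miyazaki on small data global existence and scattering, in a weighted $L^2$-space, for Schr\"odinger equations with a homogeneous nonlinearity that has only positive Fourier modes. After the pseudo-conformal transform, such a nonlinearity is holomorphic in time in the upper half-plane. We extend the solution to complex times by the heat flow and rotate the path of the Duhamel integral. The missing derivative is then recovered by Plancherel's theorem. The argument treats all non-gauge-invariant modes and the dimensions $d=1,2,3$ at once, and it differentiates the nonlinearity only once. It therefore needs less decay of the Fourier coefficients, and for $d=3$ it covers every power $9/5<\alpha<7/3$ instead of $\alpha=2$ alone.
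\end{abstract}

\begin{flushleft}
{\em Keywords and phrases:} nonlinear Schr\"odinger equation; scattering; Strauss exponent; complex time.\\
{\em Mathematical Subject Classification:} Primary: 35Q55. Secondary: 35B40, 35P25.
\end{flushleft}

\section{Introduction}

This paper concerns small solutions of the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\frac12\Delta u=F(u),\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $x\in\R^d$ with $d\le3$, and $F(r\zeta)=r^\alpha F(\zeta)$ for $r>0$ and $\zeta\in\mathbb C$. We work in the range $1+2/d<\alpha<1+4/d$, which is divided by the Strauss exponent
\[
\alpha_S=\frac{d+2+\sqrt{d^2+12d+4}}{2d}.
\]
Above $\alpha_S$, small data scattering follows from the decay of free waves \cite{St,K94}. Below it, the form of $F$ matters. The gauge-invariant power $|u|^{\alpha-1}u$ can be treated in weighted spaces \cite{CW,GOV,NO}, whereas for $|u|^\alpha$ there are non-scattering results; see \cite{GMT} and the references there.

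Kawamoto, Masaki and Miyazaki \cite{KMM,KMMc} proved small data scattering in a weighted space for a large class of non-gauge-invariant nonlinearities, with powers reaching $\alpha_S$ or below. Our purpose is to give an elementary proof of their theorem.

\subsection{Main result}

We assume that
\begin{equation}\label{range}
\alpha\in
\begin{cases}
(\frac72,5)&d=1,\\
(2,3)&d=2,\\
(\frac95,\frac73)&d=3,
\end{cases}
\end{equation}
and put $\alpha_0:=\frac d2(\alpha-1)$, so that $1<\alpha_0<2$. Following Masaki and Miyazaki \cite{MM}, we describe $F$ by the Fourier coefficients $\lambda_n$ of $\theta\mapsto F(e^{i\theta})$.

\begin{Ass}\label{A}
The power $\alpha$ satisfies \eqref{range}, and $F=\sum_{n\in\mathbb Z}\lambda_nF_n$ with $F_n(\zeta):=|\zeta|^{\alpha-n}\zeta^n$, where
\begin{itemize}
\item[(A1)] $\Lambda:=\sum_n|n||\lambda_n|<\infty$;
\item[(A2)] $\lambda_n=0$ unless $n\ge1$.
\end{itemize}
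\end{Ass}

Let $U(t)=e^{it\Delta/2}$ and $J(t)=U(t)xU(-t)=x+it\nabla$. We use the spaces
\[
H^{0,1}=\{g\in L^2\,;\,xg\in L^2\},\qquad H^{1,1}=H^1\cap H^{0,1},\qquad X^1(t)=\{g\in L^2\,;\,J(t)g\in L^2\}
\]
with their natural norms.

\begin{Def}\label{D}
Let $t_0\ne0$ and $u_0\in X^1(t_0)$, and let $I$ be an interval which contains $0$ but not $-t_0$. A solution of \eqref{NLS} on $I$ is a function $u$ such that $U(-t-t_0)u(t)\in C(I;H^{0,1})$ and
\begin{equation}\label{Duh}
U(-t-t_0)u(t)=U(-t_0)u_0-i\int_0^tU(-\tau-t_0)F(u(\tau))\,d\tau,\qquad t\in I.
\end{equation}
\end{Def}

By the factorization \eqref{MDFM} of $U$, the continuity requirement implies
\begin{equation}\label{Lr}
u\in C(I;L^r)\quad\text{for every $r<\infty$ such that $H^1\subset L^r$}.
\end{equation}
In particular, the integrand in \eqref{Duh} is continuous in $L^2$. The definition in \cite{KMM} also asks for $u\in L^{q_0}_{\rm loc}(I;L^{r_0})$, where $(q_0,r_0)$ is the admissible pair with $r_0=3$ for $d=1,3$ and $r_0=2/(2-\alpha_0)$ for $d=2$. This follows from \eqref{Lr}, so the two definitions agree.

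\begin{Thm}[Global existence and scattering]\label{T}
Let $d\in\{1,2,3\}$ and let Assumption \ref{A} hold. There is $\ep_0=\ep_0(d,\alpha,\Lambda)>0$ with the following property. Let $t_0\neq0$ and let $u_0\in X^1(t_0)$ satisfy
\begin{equation}\label{small}
|t_0|^{\frac1{\alpha-1}-\frac d4}\bigl(\|u_0\|_{L^2}+|t_0|^{-\frac12}\|J(t_0)u_0\|_{L^2}\bigr)\le\ep_0 .
\end{equation}
Let $\pm$ be the sign of $t_0$. Then \eqref{NLS} has a unique solution on $\{t\,;\,\pm t\ge0\}$, and there is $u_\pm\in H^{0,1}$ such that
\[
\lim_{t\to\pm\infty}\|U(-t-t_0)u(t)-u_\pm\|_{H^{0,1}}=0 .
\]
\end{Thm}

\begin{Rem}\label{R:red}
It suffices to treat $t_0=1$. Indeed, the change $u\mapsto\overline{u(-t,x)}$ replaces $t_0$ by $-t_0$ and $\lambda_n$ by $\overline{\lambda_n}$. For $t_0>0$, the change $u\mapsto t_0^{1/(\alpha-1)}u(t_0t,\sqrt{t_0}\,x)$ replaces $t_0$ by $1$. Both changes preserve $\Lambda$, the left side of \eqref{small}, and the conclusions of the theorem.
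\end{Rem}

\begin{Cor}[Scattering in $H^{1,1}$]\label{C}
Under Assumption \ref{A}, if $\|u_0\|_{H^{1,1}}$ is small enough, then \eqref{NLS} has a unique solution $u\in C(\R;H^{1,1})$, and $U(-t)u(t)$ has limits in $H^{1,1}$ as $t\to\pm\infty$.
\end{Cor}

\begin{Rem}
Theorem \ref{T} contains \cite[Theorem 1.4]{KMM}, which assumes in addition that $\sum n^{7/2}|\lambda_n|<\infty$, and that $\alpha=2$ if $d=3$. The proof in \cite{KMM} for $d=2,3$ was completed in the correction \cite{KMMc}. The new lower bound $9/5=1+4/(d+2)$ for $d=3$ is the power at which $\|xu_0\|_{L^2}$ is scale invariant. Particular nonlinearities had been treated earlier, such as $\lambda_2u^2+\lambda_{-2}\overline u^2$ in three dimensions by Germain, Masmoudi and Shatah \cite{GMS}. The introduction of \cite{KMM} discusses this work and those of Hayashi--Naumkin and Kawahara. Like \cite{KMM}, we do not cover $\overline u^2$.
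\end{Rem}

\subsection{The loss of a derivative in the Duhamel formula}

Let $t_0=1$. As in \cite{KMM}, we pass to the pseudo-conformal transform
\begin{equation}\label{pc}
v(t,x):=t^{-\frac d2}e^{i\frac{|x|^2}{2t}}\,\overline{u\Bigl(\frac1t-1,\frac xt\Bigr)},\qquad0<t\le1 .
\end{equation}
Put $\varphi:=e^{i|x|^2/2}\overline{u_0}$ and
\begin{equation}\label{N}
N(t,v):=\sum_{n\ge1}\overline{\lambda_n}E_n(t)F_n(v),\qquad E_n(t):=t^{\alpha_0-2}e^{-i\frac{(n-1)|x|^2}{2t}} .
\end{equation}
The problem is now to solve
\begin{equation}\label{IE}
v(t)=\Phi(v)(t):=U(t-1)\varphi-i\int_1^tU(t-s)N(s,v(s))\,ds
\end{equation}
in $C((0,1];H^1)$, and to show that $U(-t)v(t)$ converges in $H^1$ as $t\to0$ (Lemma \ref{L:pc}). For $n\ge2$, the gradient of $E_n$ grows like $|x|$. Thus $N(t,v)$ need not belong to $H^1$, even when $v\in H^1\cap L^\infty$.

In \cite{KMM,KMMc}, this loss is overcome by an integration by parts in time, for each $n$, using the resolvent of a time-dependent harmonic oscillator. That requires $L^r$-bounds for the resolvent, for its fractional powers and for its time derivative. Five resulting terms are then estimated dimension by dimension, and one of them involves second derivatives of $F$.

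\subsection{A formulation in complex time}\label{ss:new}

Write $z=t+iy$ with $t,y>0$, and let $S(y)=e^{y\Delta/2}$ be the heat semigroup. Both $U(-z)=U(-t)S(y)$ and $E_n(z)$ are holomorphic in $z$. The first is smoothing, and the second has Gaussian decay in $x$ when $n\ge2$. For $n\le0$ it would grow, which explains the role of (A2).

We therefore move the non-gauge-invariant part of the integral in \eqref{IE} from the real axis to the ray $y=t$. The unknown $v$ is not holomorphic, so we extend it by the heat flow and accept an error. Set
\begin{equation}\label{G}
w(t,y):=S(y)v(t),\qquad G(t,y):=\sum_{n\ge2}\overline{\lambda_n}E_n(t+iy)F_n(w(t,y)),\qquad D:=\partial_t+i\partial_y ,
\end{equation}
and
\begin{align}
B(t)&:=\int_0^tS(y)G(t,y)\,dy,\label{B}\\
R(t)&:=\overline{\lambda_1}t^{\alpha_0-2}F_1(v(t))+(1+i)S(t)G(t,t)+i\int_0^tS(y)DG(t,y)\,dy.\label{Rdef}
\end{align}
Green's formula on the region between the two paths will give
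\begin{equation}\label{NF}
\Phi(v)(t)=U(t-1)\bigl(\varphi+B(1)\bigr)-B(t)-i\int_1^tU(t-s)R(s)\,ds .
\end{equation}
The point is that $DE_n=0$, so the oscillating factor is never differentiated. The main part of $DG$ has size $t^{\alpha_0-2}|w|^{\alpha-1}|\Delta w|$. Now $\Delta w\in L^2_{y,x}$ when $v(t)\in H^1$, and integration against $S(y)$ maps $L^2_{y,x}$ back to $H^1$. Hence no derivative is lost.

Several ingredients are borrowed. The splitting into a boundary term and an integrable remainder is a normal form in the spirit of Shatah \cite{Sh}, and it is the strategy of \cite{KMM}. Deforming a contour through a non-analytic extension is a classical device; see \cite{McM,DMM} for its use in the spectral variable. Contraction in a weaker metric is due to Kato \cite{K87}. It is also used in \cite{KMMc}, where the iteration keeps track of $(i\partial_t+\frac12\Delta)v$, as ours does. What we add is the use of (A2) as holomorphy in time, together with the heat extension \eqref{G}.

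\bigskip

Section \ref{S:pre} fixes the exponents and records the linear estimates. In Section \ref{S:proof} we estimate $B$ and $R$, justify \eqref{NF}, and deduce the results.

\section{Preliminaries}\label{S:pre}

\subsection{Notations and exponents}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$. Constants, including those implicit in $\lesssim$, depend only on $d$, $\alpha$ and $\Lambda$ unless otherwise stated. We fix $q,\rho\in(2,\infty]$ as in the table below, and set
\[
a:=\frac d4-\frac d{2\rho},\qquad\delta:=\alpha_0-\frac32+a .
\]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
d&q&\rho&a&\delta\\\hline
1&\infty&\infty&\frac14&\alpha_0-\frac54\\
2&\frac{\alpha_0}{\alpha_0-1}<q<\infty&q&\frac12-\frac1q&\alpha_0-1-\frac1q\\
3&\max\{2,\frac{\alpha-1}{\alpha_0-1}\}<q<4&\frac6\alpha&\frac{3-\alpha}4&\frac{5\alpha-9}4
\end{array}
\]
The choice for $d=3$ is possible because $\alpha>9/5$. By \eqref{range}, in all three cases
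\begin{equation}\label{exp}
0<a<\tfrac12,\qquad\delta>0,\qquad\frac{\alpha-1}q<\alpha_0-1,\qquad H^1\subset L^{2\alpha}\cap L^{\rho\alpha}.
\end{equation}
Since $\alpha>1$, each $F_n$ is $C^1$ on $\mathbb C=\R^2$, and
\begin{equation}\label{Fn}
|F_n(\zeta)|=|\zeta|^\alpha,\qquad|\partial_\zeta F_n(\zeta)|+|\partial_{\bar\zeta}F_n(\zeta)|=\max\{\alpha,n\}|\zeta|^{\alpha-1}\qquad(n\ge1).
\end{equation}

\subsection{Estimates for the Schr\"odinger and heat flows}

Let $Z$ be the space of $v\in C((0,1];L^2)$ such that
\[
\|v\|_Z:=\sup_{0<t\le1}\|v(t)\|_{H^1}+\|v\|_{L^q((0,1);L^\infty)}<\infty .
\]

\begin{Lem}\label{L:str}
For $g\in H^1$ and $h\in L^1((0,1);H^1)$,
\[
\Bigl\|U(t-1)g-i\int_1^tU(t-s)h(s)\,ds\Bigr\|_Z\lesssim\|g\|_{H^1}+\|h\|_{L^1((0,1);H^1)} .
\]
\end{Lem}

\begin{proof}
By Minkowski's inequality we may assume $h=0$. The group $U$ is unitary on $H^1$, and $H^1\subset L^\infty$ if $d=1$. For $d=2,3$ we use the Strichartz estimate \cite[Theorem 2.3.3]{Ca}:
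\[
\|U(t)g\|_{L^q(\R;L^r)}\lesssim\|g\|_2,\qquad\tfrac2q+\tfrac dr=\tfrac d2,\quad2<q<\infty .
\]
Apply it to $g$ and $\nabla g$. Our choice of $q$ gives $r>d$, so $W^{1,r}\subset L^\infty$.
\end{proof}

The heat semigroup is a contraction on every $L^r$, and for $0<y\le1$ it satisfies
\begin{equation}\label{heat0}
\|S(y)g\|_\infty\lesssim y^{-\frac d{2\rho}}\|g\|_\rho,\qquad\|S(y)g\|_{H^1}\lesssim y^{-\frac12}\|g\|_2 .
\end{equation}
The gain of a derivative comes from two classical square function estimates.

\begin{Lem}\label{L:heat}
For $0<t\le1$,
\begin{align}
\|\Delta S(y)g\|_{L^2_y((0,t);L^2)}&\le\|\nabla g\|_2,\label{heat1}\\
\Bigl\|\int_0^tS(y)h(y)\,dy\Bigr\|_{H^1}&\le\sqrt2\,\|h\|_{L^2((0,t);L^2)}.\label{heat2}
\end{align}
\end{Lem}

\begin{proof}
Use Plancherel's theorem. The first bound follows from $\int_0^t|\xi|^4e^{-y|\xi|^2}dy\le|\xi|^2$. The second follows from the Cauchy--Schwarz inequality in $y$ and $\int_0^t(1+|\xi|^2)e^{-y|\xi|^2}dy\le2$.
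\end{proof}

\subsection{The oscillating factor at complex times}

\begin{Lem}\label{L:E}
Let $n\ge2$. The map $z\mapsto E_n(z)\in L^\infty$ is holomorphic in the open first quadrant, and $E_n$, $E_n'$ are locally bounded there uniformly in $n$. Moreover, put $\Gamma(t,y):=e^{-y|x|^2/(4t^2)}$. Then, for $0<y\le t$,
\begin{equation}\label{gauss}
|E_n(t+iy)|\le t^{\alpha_0-2}\,\Gamma(t,y),\qquad\|\Gamma(t,y)g\|_2\lesssim(t^2/y)^a\|g\|_\rho ,
\end{equation}
and
\begin{equation}\label{yint}
\bigl\|t^{\alpha_0-2}(t^2/y)^a\bigr\|_{L^2_y(0,t)}=Ct^\delta .
\end{equation}
\end{Lem}

\begin{proof}
For fixed $x$, the function $E_n(z)$ is holomorphic in $z=t+iy$, and
\[
|E_n(z)|=|z|^{\alpha_0-2}\exp\Bigl(-\frac{(n-1)y|x|^2}{2|z|^2}\Bigr)\le t^{\alpha_0-2}.
\]
Cauchy's estimates bound its $z$-derivatives locally, uniformly in $n$ and $x$. This proves the first assertion. If $y\le t$, then $|z|^2\le2t^2$, which gives the first bound in \eqref{gauss}. The second is H\"older's inequality, because $\|\Gamma(t,y)\|_r=C(t^2/y)^a$ for $\frac1r=\frac12-\frac1\rho$. Finally, \eqref{yint} holds since $2a<1$.
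\end{proof}

\subsection{The pseudo-conformal transform}

Let $\mathcal F$ be the unitary Fourier transform. The formula for the kernel of $U(s)$ reads
\begin{equation}\label{MDFM}
(U(s)h)(x)=(is)^{-\frac d2}e^{i\frac{|x|^2}{2s}}\,\mathcal F\bigl[e^{i\frac{|\cdot|^2}{2s}}h\bigr]\Bigl(\frac xs\Bigr),\qquad s\ne0 .
\end{equation}

\begin{Lem}\label{L:pc}
Let $t_0=1$, and let $u$ and $v$ be related by \eqref{pc}. Then $u$ is a solution of \eqref{NLS} on $[0,\infty)$ if and only if $v\in C((0,1];H^1)$ and $v=\Phi(v)$. Moreover, $U(-t-1)u(t)$ converges in $H^{0,1}$ as $t\to\infty$ if and only if $U(-s)v(s)$ converges in $H^1$ as $s\to0$. Finally, $\|\varphi\|_{H^1}\le\|u_0\|_2+\|J(1)u_0\|_2$.
\end{Lem}

\begin{proof}
Put $(T_sg)(x)=s^{-d/2}e^{i|x|^2/(2s)}\overline{g(x/s)}$, so that $v(s)=T_su(t)$ for $s=1/(1+t)$. The map $Wg=i^{d/2}\mathcal F^{-1}\overline g$ is an antilinear isomorphism of $L^2$, and of $H^{0,1}$ onto $H^1$. We have
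\[
WU(-1/s)=U(-s)T_s,\qquad T_sF(g)=s^2N(s,T_sg).
\]
For the first identity, take $h=WU(-1/s)g$ in \eqref{MDFM} and note that
\[
\mathcal F\bigl[e^{i|\cdot|^2/(2s)}h\bigr]=U(-1/s)\mathcal Fh=i^{d/2}\overline g .
\]
The second follows from $\overline{F_n(\zeta)}=F_n(\overline\zeta)$ and $F_n(re^{i\theta}\zeta)=r^\alpha e^{in\theta}F_n(\zeta)$.

In particular $WU(-t-1)u(t)=U(-s)v(s)$, which gives the equivalence of the continuity and convergence statements. Applying $W$ to \eqref{Duh} and substituting $\sigma=1/(1+\tau)$, we obtain the equivalent equation
\[
U(-s)v(s)=U(-1)\varphi-i\int_1^sU(-\sigma)N(\sigma,v(\sigma))\,d\sigma,
\]
which is \eqref{IE}. The last assertion follows from $|\nabla\varphi|=|J(1)u_0|$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Formulation}

For $0<M\le1$, let
\[
Z_M:=\{v\in Z\,;\,\|v\|_Z\le M\},\qquad d_Z(v,\tilde v):=\sup_{0<t\le1}\|v(t)-\tilde v(t)\|_2 .
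\]
The norms of $H^1$ and $L^\infty$ are lower semicontinuous on $L^2$. By Fatou's lemma, $(Z_M,d_Z)$ is therefore complete. We shall prove the following statement.

\begin{Prop}\label{P}
There are $M,\ep_0>0$ such that, if $\|\varphi\|_{H^1}\le\ep_0$, then $\Phi$ has a fixed point $v\in Z_M$. It satisfies \eqref{NF} with
\[
B\in C((0,1];H^1),\qquad\|B(t)\|_{H^1}\lesssim t^\delta,\qquad R\in L^1((0,1);H^1).
\]
\end{Prop}

We first note two properties of any $v\in Z_M$. The Gagliardo--Nirenberg inequality $\|g\|_{2\alpha}\lesssim\|g\|_2^{1-\theta}\|g\|_{H^1}^\theta$, where $\theta=\alpha_0/\alpha<1$, shows that $v\in C((0,1];L^{2\alpha})$. Together with $H^1\subset L^{\rho\alpha}$, this gives
\begin{equation}\label{Nb}
N(\cdot,v)\in C((0,1];L^2),\qquad\|N(t,v(t))\|_\rho\lesssim t^{\alpha_0-2}M^\alpha .
\end{equation}
In particular $\Phi(v)\in C((0,1];L^2)$ is well defined. Next, H\"older's inequality and the third condition in \eqref{exp} give
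\begin{equation}\label{m}
\int_0^1m_v(t)\,dt\lesssim M^{\alpha-1},\qquad\text{where}\quad m_v(t):=t^{\alpha_0-2}\|v(t)\|_\infty^{\alpha-1}.
\end{equation}

\subsection{Key estimates}

In this subsection we assume that
\begin{equation}\label{H}
v\in Z_M\quad\text{and}\quad v=\Phi(\tilde v)\ \text{ for some }\tilde v\in Z_M ,
\end{equation}
and we define $w$, $G$, $B$ and $R$ by \eqref{G}--\eqref{Rdef}. Put $f(t):=N(t,\tilde v(t))$. By \eqref{Nb}, $v\in C^1((0,1];H^{-2})$ and $i\partial_tv+\frac12\Delta v=f$. Hence, for $y>0$, the function $w$ is $C^1$ in $(t,y)$ with values in $H^2\subset L^2\cap L^\infty$, and
\begin{equation}\label{dw}
\partial_yw=\tfrac12\Delta w,\qquad\partial_tw=\tfrac i2\Delta w-iS(y)f .
\end{equation}
By Lemma \ref{L:E}, \eqref{Fn} and (A1), the series for $G$ may be differentiated term by term. Thus $G$ is $C^1$ with values in $L^2$ for $y>0$, and since $DE_n=0$,
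\begin{equation}\label{DG}
DG=\sum_{n\ge2}\overline{\lambda_n}E_n(t+iy)\,D\bigl[F_n(w)\bigr].
\end{equation}
Also, $w$ is continuous in $L^{2\alpha}$ up to $y=0$. By dominated convergence, $G$ is continuous in $L^2$ up to $y=0$.

\begin{Lem}\label{L:est}
Under \eqref{H}, we have $B\in C((0,1];H^1)$ and
\[
\|B(t)\|_{H^1}\lesssim t^\delta M^\alpha,\qquad\|B\|_Z+\|R\|_{L^1((0,1);H^1)}\lesssim M^\alpha .
\]
\end{Lem}

\begin{proof}
Let $0<y\le t\le1$. We have $\||w|^\alpha\|_\rho\le\|v(t)\|_{\rho\alpha}^\alpha\lesssim M^\alpha$, so \eqref{gauss} gives
\begin{equation}\label{Gb}
\|G(t,y)\|_\rho\lesssim t^{\alpha_0-2}M^\alpha,\qquad\|G(t,y)\|_2\lesssim t^{\alpha_0-2}(t^2/y)^aM^\alpha .
\end{equation}

\emph{The boundary term.} By \eqref{heat2}, \eqref{Gb} and \eqref{yint}, $\|B(t)\|_{H^1}\lesssim t^\delta M^\alpha$. The map $t\mapsto\mathbf 1_{\{y<t\}}G(t,y)$ is continuous from $(0,1]$ to $L^2_y((0,1);L^2)$, so \eqref{heat2} also shows that $B$ is continuous in $H^1$. Since $\frac d{2\rho}<1$, \eqref{heat0} and \eqref{Gb} give
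\[
\|B(t)\|_\infty\lesssim t^{\alpha_0-2}M^\alpha\int_0^ty^{-\frac d{2\rho}}dy\lesssim t^{\delta+\frac12-\frac d4}M^\alpha .
\]
The last exponent is positive if $d\le2$, and it exceeds $-\frac14>-\frac1q$ if $d=3$. Hence $\|B\|_Z\lesssim M^\alpha$.

\emph{The remainder.} We insert \eqref{Fn}, \eqref{dw} and \eqref{gauss} into \eqref{DG}. Using (A1), $|w|\le\|v(t)\|_\infty$ and $\Gamma\le1$, we obtain the pointwise bound
\[
|DG(t,y)|\lesssim m_v(t)\bigl(|\Delta S(y)v(t)|+\Gamma(t,y)\,|S(y)f(t)|\bigr).
\]
The first term is controlled by \eqref{heat1}. For the second, $\|S(y)f(t)\|_\rho\lesssim t^{\alpha_0-2}M^\alpha$ by \eqref{Nb}, so \eqref{gauss} and \eqref{yint} apply. Therefore
\begin{equation}\label{DGb}
\|DG(t,\cdot)\|_{L^2((0,t);L^2)}\lesssim m_v(t)\bigl(M+t^\delta M^\alpha\bigr)\lesssim m_v(t)M .
\end{equation}
We can now bound the three terms of \eqref{Rdef} in $H^1$. The first is $O(m_v(t)M)$ by the chain rule. The second is $O(t^{-1/2}t^{\alpha_0-2+a}M^\alpha)$ by \eqref{heat0} and \eqref{Gb}. The third is $O(m_v(t)M)$ by \eqref{heat2} and \eqref{DGb}. Altogether, for almost every $t$,
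\[
\|R(t)\|_{H^1}\lesssim m_v(t)M+t^{\delta-1}M^\alpha .
\]
We conclude by \eqref{m} and $\delta>0$.
\end{proof}

\begin{Lem}\label{L:id}
Under \eqref{H}, the identity \eqref{NF} holds for $0<t\le1$.
\end{Lem}

\begin{proof}
Let $K(s,y):=U(-s)S(y)G(s,y)$. As an $L^2$-valued function, $K$ is continuous for $y\ge0$ and $C^1$ for $y>0$. Since $D[U(-s)S(y)]=0$, we have $DK=U(-s)S(y)DG$. For $0<\eta<t\le s\le1$, the relation $\partial_sK=DK-i\partial_yK$ gives
\[
\frac d{ds}\int_\eta^sK(s,y)\,dy=K(s,s)+\int_\eta^sDK(s,y)\,dy-i\bigl(K(s,s)-K(s,\eta)\bigr),
\]
that is,
\[
K(s,\eta)=-i\frac d{ds}\int_\eta^sK(s,y)\,dy+(1+i)K(s,s)+i\int_\eta^sDK(s,y)\,dy .
\]
We integrate in $s$ from $1$ to $t$ and let $\eta\to0$. The limit may be taken in $L^2$: on the trapezoid $\{t\le s\le1,\ 0\le y\le s\}$ the function $K$ is continuous, and $\|DK\|_2$ is integrable by \eqref{DGb} and \eqref{m}. Since $N(s,v(s))=\overline{\lambda_1}s^{\alpha_0-2}F_1(v(s))+G(s,0)$, we obtain
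\[
\int_1^tU(-s)N(s,v(s))\,ds=-i\bigl(U(-t)B(t)-U(-1)B(1)\bigr)+\int_1^tU(-s)R(s)\,ds .
\]
Applying $-iU(t)$ and adding $U(t-1)\varphi$ gives \eqref{NF}.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

\begin{proof}
For $v_1,v_2\in Z_M$, it follows from \eqref{IE}, \eqref{Fn}, (A1) and \eqref{m} that
\[
d_Z(\Phi(v_1),\Phi(v_2))\lesssim\int_0^1\bigl(m_{v_1}(s)+m_{v_2}(s)\bigr)\|v_1(s)-v_2(s)\|_2\,ds\lesssim M^{\alpha-1}d_Z(v_1,v_2).
\]
If $v$ satisfies \eqref{H}, then Lemmas \ref{L:id}, \ref{L:est} and \ref{L:str} give
\[
\|\Phi(v)\|_Z\lesssim\ep_0+M^\alpha .
\]
Also $\|\Phi(0)\|_Z\lesssim\ep_0$ by Lemma \ref{L:str}. We fix $M$, and then $\ep_0$, so small that $\Phi$ has Lipschitz constant at most $\frac12$ on $Z_M$ and the last two norms are at most $M$.

Consider the set $Y:=\{v\in Z_M\,;\,\Phi(v)\in Z_M\}$. It contains $0$. It is closed in $Z_M$, because $\Phi$ is Lipschitz and $Z_M$ is complete. If $\tilde v\in Y$, then $v=\Phi(\tilde v)$ satisfies \eqref{H}, so $\Phi(v)\in Z_M$ and $v\in Y$. Thus $\Phi$ is a contraction of $Y$ into itself, and it has a fixed point $v$. This $v$ satisfies \eqref{H} with $\tilde v=v$, and Lemmas \ref{L:est} and \ref{L:id} give the remaining assertions.
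\end{proof}

\subsection{Existence, uniqueness and scattering}

\begin{proof}[Proof of Theorem \ref{T}]
By Remark \ref{R:red} we may take $t_0=1$. Then $\|\varphi\|_{H^1}\le\ep_0$ by \eqref{small} and Lemma \ref{L:pc}. The fixed point $v$ of Proposition \ref{P} satisfies
\[
U(-t)v(t)=U(-1)\bigl(\varphi+B(1)\bigr)-U(-t)B(t)-i\int_1^tU(-s)R(s)\,ds .
\]
Each term on the right is continuous in $H^1$ on $(0,1]$ and converges in $H^1$ as $t\to0$. Lemma \ref{L:pc} now gives a solution $u$ on $[0,\infty)$ such that $U(-t-1)u(t)$ converges in $H^{0,1}$ as $t\to\infty$.

Uniqueness follows by the classical argument of Ginibre and Velo \cite{GV}. Let $u$ and $\tilde u$ be solutions on $[0,T]$ with the same data. By \eqref{Lr}, both belong to $C([0,T];L^{\alpha+1})$. Recall the dispersive estimate \cite[Proposition 2.2.3]{Ca}
\[
\|U(t)g\|_{\alpha+1}\lesssim|t|^{-\kappa}\|g\|_{(\alpha+1)/\alpha},\qquad\kappa=\frac{\alpha_0}{\alpha+1}<1 .
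\]
Together with \eqref{Duh}, \eqref{Fn} and H\"older's inequality, it gives
\[
\|u(t)-\tilde u(t)\|_{\alpha+1}\le C'\int_0^t(t-\tau)^{-\kappa}\|u(\tau)-\tilde u(\tau)\|_{\alpha+1}\,d\tau,\qquad0\le t\le T,
\]
where $C'$ depends on the two solutions. Choose $\ell>0$ with $C'\ell^{1-\kappa}<1-\kappa$. Then $u=\tilde u$ successively on intervals of length $\ell$, and hence on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We argue as in \cite{KMM}. If $\|u_0\|_{H^{1,1}}$ is small, then \eqref{small} holds for $t_0=1$ and for $t_0=2$. The uniqueness argument above uses only the Duhamel formula and continuity in $L^{\alpha+1}$. So the two resulting solutions coincide, and uniqueness also holds in $C([0,\infty);H^{1,1})$.

Put $\psi(t)=U(-t)u(t)$. By Theorem \ref{T}, the functions $\psi(t)$, $J(1)\psi(t)$ and $J(2)\psi(t)$ are continuous in $L^2$ and converge as $t\to\infty$. Since $i\nabla=J(2)-J(1)$ and $x=2J(1)-J(2)$, the function $\psi$ is continuous and convergent in $H^{1,1}$. As $U$ is a strongly continuous group on $H^{1,1}$, we also have $u\in C([0,\infty);H^{1,1})$. For negative times, use $t_0=-1$ and $t_0=-2$.
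\end{proof}

\end{document}
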